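\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{AN ELEMENTARY APPROACH TO THE EXTERNAL BRANCHES OF THE
BOLTHAUSEN--SZNITMAN COALESCENT}

\begin{abstract}
Dhersin and M\"ohle found the asymptotics of all joint moments of the
external branch lengths of the Bolthausen--Sznitman coalescent by means of
a recursion, differential equations and a Tauberian theorem. A short proof
is given which starts from the collision rates. Adding one individual to
the sample multiplies the joint survival function of finitely many external
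branches by an explicit factor, and the asymptotics follow from the
resulting product by dominated convergence. The product also shows that two
external branches are positively correlated for every sample size. The
moment recursion for general $\Lambda$-coalescents is no longer needed for
these results, but a brief derivation is included.

\medskip
\noindent Keywords: Bolthausen--Sznitman coalescent; external branches;
joint moments; product formula

\medskip
\noindent 2020 Mathematics Subject Classification:
Primary 60J90; 60C05 Secondary 60J27; 92D15
\end{abstract}

\section{Introduction and main results}

Fix a non-zero finite measure $\Lambda$ on $[0,1]$ and consider the
associated coalescent with multiple collisions \cite{pitman,sagitov}.
Its restriction $\Pi^{(n)}=(\Pi^{(n)}_t)_{t\ge0}$ to $[n]:=\{1,\ldots,n\}$,
$n\in\N:=\{1,2,\ldots\}$, is a right-continuous Markov chain on the
partitions of $[n]$, started from the singletons. While there are $b$
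blocks, any $r$ specified blocks merge into one at rate
\[
  \lambda_{b,r}\ :=\ \int_{[0,1]}x^{r-2}(1-x)^{b-r}\,\Lambda(\mathrm{d}x),
  \qquad 2\le r\le b.
\]
The number of blocks thus jumps from $n$ to $m<n$ at rate
$g_{nm}:=\binom{n}{m-1}\lambda_{n,n-m+1}$, and the total rate is
$g_n:=\sum_{m=1}^{n-1}g_{nm}$. The external branch of individual $i\in[n]$
has length
\[
  \tau_{n,i}\ :=\ \inf\{t\ge0:\{i\}\mbox{ is not a block of }\Pi^{(n)}_t\}.
\]
In particular $\tau_{1,1}=\infty$, a convention which does not affect the
theorems below. The variables $\tau_{n,1},\ldots,\tau_{n,n}$ are
exchangeable. For $n\ge2$, $j\in[n]$ and $k=(k_1,\ldots,k_j)\in\N_0^j$, where
$\N_0:=\N\cup\{0\}$, put
\[
  \mu_n(k)\ :=\ \E(\tau_{n,1}^{k_1}\cdots\tau_{n,j}^{k_j}).
\]
The two theorems and two corollaries of this section are due to Dhersin and
M\"ohle \cite{dm}. Our purpose is a simpler proof of Theorem~\ref{thm:asy}.
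We begin with their result for arbitrary $\Lambda$, which is proved in
Section~\ref{sec:rec}. Write $(x)_j:=x(x-1)\cdots(x-j+1)$, and let
$e_1,\ldots,e_j$ be the standard basis of $\mathbb{R}^j$.

\begin{theorem}[Moment recursion]\label{thm:rec}
Every $\Lambda$-coalescent satisfies, for $n\ge2$, $j\in[n]$ and $k\in\N^j$,
\begin{equation}\label{eq:rec}
  \mu_n(k)\ =\ \frac1{g_n}\sum_{i=1}^j k_i\,\mu_n(k-e_i)
  +\sum_{m=j+1}^{n-1}\frac{g_{nm}}{g_n}\frac{(m-1)_j}{(n)_j}\,\mu_m(k).
\end{equation}
\end{theorem}

The remaining results concern the Bolthausen--Sznitman coalescent \cite{bs},
for which $\Lambda$ is Lebesgue measure on $[0,1]$.

\begin{theorem}[Moment asymptotics]\label{thm:asy}
Let $j\in\N$ and $k\in\N_0^j$. In the Bolthausen--Sznitman coalescent,
\[
  \mu_n(k)\ \sim\ \frac{k_1!\cdots k_j!}{(\log n)^{k_1+\cdots+k_j}},
  \qquad n\to\infty.
\]
\end{theorem}

\begin{remark}
The proof in \cite{dm} turns (\ref{eq:rec}) into differential equations for
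generating functions. It then runs an induction on $k_1+\cdots+k_j$, each
step of which uses Karamata's Tauberian theorem in both directions and
de l'Hospital's rule repeatedly. The proof below consists of one exact
identity (Lemma~\ref{lem:product}) and one application of dominated
convergence (Section~\ref{sec:proofs}). It uses neither
Theorem~\ref{thm:rec} nor any special representation of the coalescent.
\end{remark}

\begin{corollary}[Limit law]\label{cor:law}
In the Bolthausen--Sznitman coalescent, the random sequence
$(\log n)(\tau_{n,1},\ldots,\tau_{n,n},0,0,\ldots)$ converges in distribution
in $\mathbb{R}^\N$, as $n\to\infty$, to a sequence of independent standard
exponential variables.
\end{corollary}

\begin{corollary}[Total external length]\label{cor:total}
In the Bolthausen--Sznitman coalescent, the sum
$L_n^{external}:=\tau_{n,1}+\cdots+\tau_{n,n}$ satisfies
$\E((L_n^{external})^k)\sim(n/\log n)^k$ as $n\to\infty$ for each $k\in\N$,
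and $(\log n)L_n^{external}/n\to1$ in probability.
\end{corollary}

The exponential limit for a single branch goes back to Freund and M\"ohle
\cite{fm}. Yuan \cite{yuan} extended Theorem~\ref{thm:asy} to a larger class
of measures $\Lambda$, by splitting $\Lambda$ into two parts and coupling
the coalescent with a two-type process. Diehl and Kersting
\cite[Corollary~1.4]{dk} generalized Corollary~\ref{cor:law} using laws of
large numbers for the block counting process. The argument given here is
specific to the Bolthausen--Sznitman coalescent and does not cover these
extensions.

\begin{remark}
The closest earlier work is that of Kersting, Siri-J\'egousse and Wences
\cite{ksw}, who use the random recursive tree construction of Goldschmidt
and Martin \cite{gm}. The case $j=1$ of Lemma~\ref{lem:product} appears in
\cite[Section~2.2]{ksw} as the law of the smallest edge weight at the root,
and the case $j=2$ is implicit in their formula for the second moments of
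the site frequency spectrum. The general case can also be read off from the
tree of \cite{gm}, which is what suggested it. For $t_1=\cdots=t_j=t$ it
follows from the seating rule of the $(e^{-t},0)$ Chinese restaurant process,
which describes the coalescent at time $t$ \cite{bs,pitman}. Studying
external branches by inserting one individual into a given coalescent is the
idea of the recursive construction of Dhersin, Freund, Siri-J\'egousse and
Yuan \cite[Section~5]{dfsy}. What we add is the direct derivation of the
product from the rates, for all $j$ and unequal times, and its use for the
joint moments. None of these earlier results is used in the proofs.
\end{remark}

\section{Proof of Theorem \ref{thm:rec}}\label{sec:rec}

As in \cite{dm}, we decompose at the time $T$ of the first collision, here
by means of an exact identity. For $0\le s\le T$ put
$\phi_k(s):=\prod_{i=1}^j(\tau_{n,i}-s)^{k_i}$. The fundamental theorem of
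calculus gives
\[
  \phi_k(0)\ =\ \sum_{i=1}^j k_i\int_0^T\phi_{k-e_i}(s)\dd s+\phi_k(T),
\]
and all terms are non-negative. We take expectations. By the Markov property
at time $s$, we have
$\E(\phi_{k-e_i}(s);T>s)=e^{-g_ns}\mu_n(k-e_i)$. Integration over $s$ gives
the first sum in (\ref{eq:rec}).

Since all $k_i$ are positive, $\phi_k(T)=0$ unless the first collision spares
all of $1,\ldots,j$. This collision leaves $m$ blocks with probability
$g_{nm}/g_n$. The $m-1$ individuals it spares then form a uniformly chosen
subset of $[n]$, which contains $[j]$ with probability $(m-1)_j/(n)_j$. On
this event $\phi_k(T)$ has conditional mean $\mu_m(k)$, by the strong Markov
property. This gives the second sum. \qed

\section{Product formula approach}\label{sec:product}

From now on $\Pi^{(n)}$ is the Bolthausen--Sznitman coalescent. The beta
integral gives $\lambda_{b,r}=(r-2)!\,(b-r)!/(b-1)!$, so that
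\begin{equation}\label{eq:rates}
  \frac{\lambda_{b+1,r}}{\lambda_{b,r}}=\frac{b-r+1}{b},\qquad
  \lambda_{b+1,2}=\frac1b,\qquad
  g_b=\sum_{r=2}^b\frac{b}{r(r-1)}=b-1.
\end{equation}
For $n\ge j\ge1$ and $t=(t_1,\ldots,t_j)\in[0,\infty)^j$ define
\[
  F_n(t)\ :=\ \PP(\tau_{n,1}>t_1,\ldots,\tau_{n,j}>t_j),\qquad
  a(t)\ :=\ \sum_{i=1}^j(1-e^{-t_i}).
\]

\begin{lemma}\label{lem:product}
For all $n\ge j\ge1$ and $t\in[0,\infty)^j$,
\begin{equation}\label{eq:product}
  F_n(t)\ =\ F_j(t)\prod_{m=j}^{n-1}\Big(1-\frac{a(t)}{m}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $A_n:=\{\tau_{n,i}>t_i\mbox{ for all }i\in[j]\}$. Since
$\tau_{n+1,i}\le\tau_{n,i}$, we have $A_{n+1}\subseteq A_n$. It suffices to
show that $\PP(A_n\setminus A_{n+1})=\PP(A_n)\,a(t)/n$.

A path $\omega$ of $\Pi^{(n)}$ is a finite list of collisions together with
their times. Let $N_u$ be its number of blocks at time $u$. The holding times
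are exponential with parameters $g_b=b-1$. Hence, with respect to counting
measure on the lists and Lebesgue measure on the times, the path has density
\[
  p_n(\omega)\ =\ (\mbox{product of the rates of its collisions})
  \cdot\exp\Big(-\int_0^\infty(N_u-1)\dd u\Big).
\]

On $A_n\setminus A_{n+1}$ there is an $i\in[j]$ with
$s:=\tau_{n+1,i}\le t_i<\tau_{n,i}$. The collision at time $s$ involves
$\{i\}$ but no other block meeting $[n]$, so it is the merger of $\{i\}$ and
$\{n+1\}$. The path of $\Pi^{(n+1)}$ is therefore obtained from a path
$\omega\in A_n$ on $[n]$ by keeping $n+1$ a singleton before time $s$ and
placing it in the block of $i$ from time $s$ on. Call this path
$\omega^{i,s}$. Conversely, any $\omega\in A_n$, $i\in[j]$ and
$s\in(0,t_i]$, with $s$ not a jump time of $\omega$, give a path
$\omega^{i,s}$ in $A_n\setminus A_{n+1}$, and this path determines
$(\omega,i,s)$.

After time $s$ the paths $\omega$ and $\omega^{i,s}$ have the same numbers
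of blocks and the same rates. By (\ref{eq:rates}), their densities differ by
three factors.
\begin{itemize}
\item A collision before time $s$ which takes $\omega$ from $b$ to
  $b'=b-r+1$ blocks has its rate multiplied by
  $\lambda_{b+1,r}/\lambda_{b,r}=b'/b$. These ratios telescope to $N_s/n$.
\item The new collision at time $s$ has rate $\lambda_{N_s+1,2}=1/N_s$.
\item The additional block during $[0,s)$ contributes $e^{-s}$.
\end{itemize}
Thus $N_s$ cancels, and $p_{n+1}(\omega^{i,s})=p_n(\omega)\,e^{-s}/n$. The
jump times of $\omega^{i,s}$ are those of $\omega$ with $s$ inserted, so no
Jacobian arises, and integration over $(\omega,i,s)$ yields
\[
  \PP(A_n\setminus A_{n+1})
  \ =\ \PP(A_n)\sum_{i=1}^j\int_0^{t_i}\frac{e^{-s}}{n}\dd s
  \ =\ \PP(A_n)\,\frac{a(t)}{n}.\qedhere
\]
\end{proof}

For $j=1$ we have $F_1\equiv1$, and the lemma reads
\begin{equation}\label{eq:one}
  \PP(\tau_{n,1}>t)\ =\ \prod_{m=1}^{n-1}\Big(1-\frac{1-e^{-t}}{m}\Big),
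  \qquad t\ge0.
\end{equation}
The case $j=2$ recovers the exact formula of \cite[Corollary~3.2]{dm}, and
gives a proof of the positive correlation stated in the remark following it.
This corollary is not needed in Section~\ref{sec:proofs}.

\begin{corollary}[Two external branches]\label{cor:two}
Let $c(\cdot,\cdot)$ denote the unsigned Stirling numbers of the first kind.
For every $n\ge2$,
\[
  \E(\tau_{n,1}\tau_{n,2})
  =\frac{2}{(n-1)!}\sum_{l=1}^{n-1}\frac{2^l-1}{l^2}\,c(n-2,l-1)
  \quad\mbox{and}\quad \mathrm{Cov}(\tau_{n,1},\tau_{n,2})>0.
\]
\end{corollary}

\begin{proof}
By symmetry it suffices to consider $0<t_1\le t_2$, where
$F_2(t_1,t_2)=e^{-t_2}$. With $y:=e^{-t_1}+e^{-t_2}$,
formula (\ref{eq:product}) becomes
\[
  F_n(t_1,t_2)\ =\ \frac{e^{-t_2}}{(n-1)!}\prod_{m=2}^{n-1}(y+m-2)
  \ =\ \frac{e^{-t_2}}{(n-1)!}\sum_{l=1}^{n-1}c(n-2,l-1)\,y^{l-1}.
\]
Now $\E(\tau_{n,1}\tau_{n,2})$ is twice the integral of $F_n$ over
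$\{0<t_1\le t_2\}$. Substituting $t_2=t_1+u$, the integral of
$e^{-t_2}y^{l-1}$ over this set is
\[
  \int_0^\infty e^{-lt_1}\dd t_1\int_0^\infty e^{-u}(1+e^{-u})^{l-1}\dd u
  \ =\ \frac{2^l-1}{l^2},
\]
which proves the first claim. For the second, put $\alpha:=1-e^{-t_1}$ and
$\beta:=1-e^{-t_2}$. From (\ref{eq:product}), (\ref{eq:one}) and
$\beta/(m-\beta)\le1/(m-1)$ we get
\begin{align*}
  \frac{F_n(t_1,t_2)}{\PP(\tau_{n,1}>t_1)\,\PP(\tau_{n,2}>t_2)}
  &=\frac1{1-\alpha}\prod_{m=2}^{n-1}
    \Big(1-\frac{\alpha\beta}{(m-\alpha)(m-\beta)}\Big)\\
  &\ge\frac1{1-\alpha}\prod_{m=2}^{n-1}\frac{m(m-1-\alpha)}{(m-1)(m-\alpha)}
  =\frac{n-1}{n-1-\alpha}>1.
\end{align*}
The covariance is the integral over $(0,\infty)^2$ of the numerator minus
the denominator on the left, and is therefore positive.
\end{proof}

\section{Proofs of Theorem \ref{thm:asy}, Corollary \ref{cor:law},
and Corollary \ref{cor:total}}\label{sec:proofs}

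\begin{proof}[Proof of Theorem \ref{thm:asy}]
The case $k=0$ is trivial, and by exchangeability zero exponents may be
deleted. So let $k\in\N^j$ and $n\ge\max(2,j)$. By Fubini's theorem,
\begin{equation}\label{eq:fubini}
  (\log n)^{k_1+\cdots+k_j}\mu_n(k)
  \ =\ \int_{(0,\infty)^j}F_n\Big(\frac{x}{\log n}\Big)
  \prod_{i=1}^jk_ix_i^{k_i-1}\dd x.
\end{equation}

Fix $x\in(0,\infty)^j$ and let $n\to\infty$. Then $F_j(x/\log n)\to1$,
because $\tau_{j,1},\ldots,\tau_{j,j}$ are almost surely positive. Moreover
$a_n:=a(x/\log n)\sim(x_1+\cdots+x_j)/\log n$, and
$\sum_{m=j}^{n-1}\log(1-a_n/m)=-a_n\log n+O(a_n)$. Hence
(\ref{eq:product}) gives
\begin{equation}\label{eq:limit}
  F_n\Big(\frac{x}{\log n}\Big)\ \longrightarrow\ e^{-(x_1+\cdots+x_j)}.
\end{equation}

To dominate the integrand, let $y>0$ and $t:=y/\log n$. The product
(\ref{eq:one}) is at most its first factor $e^{-t}$. Since
$\sum_{m=1}^{n-1}1/m\ge\log n$ and $1-e^{-t}\ge t/(1+t)$, it is also at most
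$e^{-y/(1+t)}$. Either $t\ge\sqrt y$, or
$y/(1+t)\ge y/(1+\sqrt y)\ge\sqrt y-1$. In both cases
$\PP(\tau_{n,1}>y/\log n)\le e^{1-\sqrt y}$. By exchangeability,
\[
  F_n\Big(\frac{x}{\log n}\Big)\ \le\ \min_{i\in[j]}e^{1-\sqrt{x_i}}
  \ \le\ e\prod_{i=1}^je^{-\sqrt{x_i}/j}.
\]
This bound does not depend on $n$ and is integrable against every
polynomial. By dominated convergence, (\ref{eq:fubini}) tends to
$\prod_{i=1}^j\int_0^\infty k_ix^{k_i-1}e^{-x}\dd x=k_1!\cdots k_j!$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:law}]
By (\ref{eq:limit}), the joint survival function of the first $j$
coordinates converges to that of $j$ independent standard exponential
variables. This holds for every $j$, and weak convergence in
$\mathbb{R}^\N$ is equivalent to that of the finite-dimensional
distributions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:total}]
Expand $\E((L_n^{external})^k)$ into the $n^k$ terms
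$\E(\tau_{n,i_1}\cdots\tau_{n,i_k})$, and apply exchangeability and
Theorem~\ref{thm:asy}. The $(n)_k\sim n^k$ terms with distinct indices all
equal $\mu_n(1,\ldots,1)\sim(\log n)^{-k}$. The other $O(n^{k-1})$ terms are
uniformly $O((\log n)^{-k})$. This proves the moment asymptotics. The cases
$k=1$ and $k=2$ show that $(\log n)L_n^{external}/n\to1$ in $L^2$, hence in
probability.
\end{proof}

\end{document}
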